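\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Epidemic threshold and prevalence on fast self-propelled particles: the exact approach to homogeneous mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infection carried by moving agents is expected to obey mean-field theory when the agents are fast. For Susceptible-Infected-Susceptible dynamics on Run-and-Tumble particles, this expectation rests on simulations and approximate continuum equations. We prove it in two and three dimensions, for large speed $v$ at fixed tumbling rate, and we obtain the leading correction exactly. The relative shift of the epidemic threshold is $\mu\tau/\kk$, where $\mu$ is the recovery rate, $\kk$ the mean connectivity and $\tau$ the time for which a pair remains in contact. For an interaction radius $R$, we find $\tau\simeq 8R\ln v/(3\pi^2v)$ in two dimensions and $\tau\simeq3R/(4v)$ in three. The prevalence collapses onto the mean-field curve with the shifted threshold, with vanishing relative error, even when the distance to the threshold is a small fraction of the shift. In one dimension, by contrast, we show that increasing the speed does not lead to homogeneous mixing.
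\end{abstract}

\maketitle

\section{Introduction}

How fast a population must move before it can be treated as well mixed is a question shared by epidemiology and active matter physics. Rodr\'iguez, Paoluzzi, Levis and Starnini \cite{RPLS} addressed it by coupling Susceptible-Infected-Susceptible (SIS) dynamics to Run-and-Tumble (RnT) motion. Increasing the diffusion constant $D$ at fixed tumbling rate, they observed numerically that the threshold $\beta_c(D)$ drifts towards its mean-field value. They also found that the prevalence curves, once shifted by the measured threshold, fall on the mean-field one. The law governing $\beta_c(D)$ and the range of validity of this collapse were left undetermined.

On the one hand, several numerical and approximate studies bear on the problem. Mean-field behavior has been reported for colliding and for ballistic agents \cite{GH,RGE}, and kinetic theories have identified the duration of a collision as a key time scale \cite{PS,PL}. For Poisson points performing long jumps, Baccelli and Ramesan \cite{BR} derived moment closures and conjectured that the mean-field prevalence is attained at high mobility.

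On the other hand, rigorous work has established phases of extinction and survival for infections carried by random walkers \cite{KS,BS} and, recently, by zero-range and Brownian particles \cite{BHO,Gracar}. These results do not locate the threshold sharply. The closest sharp results concern the lattice contact process with rapid stirring, whose threshold shift is due to encounters between a particle and its own offspring \cite{Konno,Katori,BM,LV}. Its leading coefficient is known for $d\ge3$, while for $d=2$ those works give bounds. In that model every individual has the same number of neighbors at all times, so the long-lived density fluctuations of a moving population are absent.

Here, we solve the agent-based model of Ref.~\cite{RPLS} in the large-speed limit, without closure approximations. We obtain the threshold shift with its exact coefficient in both $d=2$ and $d=3$, and we prove the collapse of the prevalence on the scale of that shift. We also show that the homogeneous-mixing limit fails in $d=1$.

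\section{SIS dynamics on Run-and-Tumble particles}

We consider particles in $\mathbb R^d$ forming a Poisson process of density $n$, with independent uniform directions $\ee$. Each moves at speed $v$ and draws a new uniform direction at rate $\alpha>0$, so that $D=v^2/(d\alpha)$. Two particles are in contact when they are within a distance $R$. The mean connectivity $\kk$ is $n$ times the volume of the ball of radius $R$.

We use the graphical representation of the dynamics \cite{Liggett}. Every pair in contact receives \emph{marks} at rate $\beta$, and every particle receives recovery events at rate $\mu$. An \emph{infection path} runs forward in time along trajectories, avoids recovery events, and may change particle at a mark. The prevalence $\rho$ is the long-time probability that a tagged particle is infected, if all particles are infected initially. Since RnT motion is invariant under time reversal combined with $\ee\to-\ee$, $\rho$ is also the probability that the outbreak started by the tagged particle never ends. The threshold is $\beta_c=\inf\{\beta:\rho>0\}$.

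Our main result is the following. Fix $n,R,\alpha,\mu$, and define
\begin{equation}
\delta=\frac{\mu\tau}{\kk},\qquad
\tau=\begin{cases}\dfrac{8R}{3\pi^2v}\ln\dfrac{v}{\mu R},&d=2,\\[2mm] \dfrac{3R}{4v},&d=3.\end{cases}
\label{tau}
\end{equation}
Then, as $v\to\infty$,
\begin{equation}
\frac{\beta_c\kk}{\mu}=1+\delta+o(\delta).
\label{main1}
\end{equation}
Moreover, for any fixed $\eta>0$ and $\beta_{\max}<\infty$,
\begin{equation}
\rho=[1+o(1)]\left(1-\frac{\beta_c}{\beta}\right)
\label{main2}
\end{equation}
uniformly in the range $(1+\eta\delta)\beta_c\le\beta\le\beta_{\max}$.

From now on $R=1$, and $\mu=1$ unless stated otherwise. We write
\begin{equation}
\lambda=\beta\kk,\qquad\theta=\lambda-1-\delta .
\end{equation}
It suffices to prove two statements for every $\eta>0$. In Sec.~\ref{sec:abs} we show that $\rho=0$ for $\theta=-\eta\delta$ and large $v$. In Sec.~\ref{sec:end} we show that $\rho=[1+o(1)]\theta/\lambda$ for any bounded $\theta=\theta(v)\ge\eta\delta$.

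The letters $c,C$ denote positive constants independent of $v$, and powers of $\ln v$ are abbreviated as $v^{o(1)}$. We will need a short and a long time scale,
\begin{equation}
h=1/\ln v,\qquad W=\ln^2v .
\end{equation}
Note that $\delta=v^{-1+o(1)}$ and that $\delta^2v^d/\ln v\to\infty$ in both dimensions. Mean numbers of tuples of distinct particles or marks are computed by integrating against the product of their intensities (the Mecke formula \cite{LP}).

\section{Contacts between fast particles}

\subsection{The spread of a trajectory}

Let $\xx(t)$ be the displacement of a particle, and $B(\yy)$ the unit ball around $\yy$. We call a time interval of length $t$ \emph{mixing} if it contains at least $\max(8,ct)$ complete runs of duration at least one. For small $c$, this fails with probability at most $Ce^{-ct}$.

Given the tumbling times, each such run multiplies the characteristic function of $\xx(t)$ at wave vector $\mathbf p$ by a factor of modulus at most $(1+cv^2p^2)^{-1/4}$. We integrate over $\mathbf p$ and use that the final direction is uniform. It follows that after a mixing interval, whatever the initial state, the state $(\xx,\ee)$ has a density bounded by
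\begin{equation}
\kappa(t)=C(v^2t)^{-d/2}.
\label{mix}
\end{equation}
For $t\ge W$, the probability of not mixing is smaller than $\kappa(t)$.

In the rest of this section the initial direction is uniform. To reach $B(\yy)$, a particle must cover a distance $(|\yy|-1)/2$ in one half of the interval. We bound that half with $\EE|\xx(t)|^6\le C(v^2t)^3$, and the other with Eq.~(\ref{mix}), reversing time if needed. For $t\ge W$ this gives
\begin{equation}
\PP[\xx(t)\in B(\yy)]\le C\kappa(t)\left(1+\frac{|\yy|}{v\sqrt t}\right)^{-6}.
\label{tail}
\end{equation}

A single run of length $\ell$ and uniform direction ends in a given unit ball with probability at most $C\ell^{1-d}$. If there are $j$ tumbles, the longest run has $\ell\ge vt/(j+1)$. Using this bound on non-mixing intervals and Eq.~(\ref{mix}) otherwise, we find that $q(t)=\sup_\yy\PP[\xx(t)\in B(\yy)]$ obeys
\begin{equation}
q(t)\le Ce^{-ct}\min\{1,(vt)^{1-d}\}+C\kappa(1+t).
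\end{equation}
Consequently,
\begin{subequations}\label{q}
\begin{align}
&\int_0^{v^2}q\,dt=O(\tau),\qquad\int_h^{v^2}q\,dt=o(\tau),\label{qa}\\
&\int_0^{v^2}\min(1,t)\,q\,dt=o(\tau).\label{qb}
\end{align}
\end{subequations}

Two independent runs give a better bound. Let $\mathbf Z=\ell\ee+\ell'\ee'$ and $\Delta=|\ell-\ell'|$. We claim that
\begin{equation}
\PP[\mathbf Z\in B(\yy)]\le C(\ell\ell'\Delta)^{-1/2}.
\end{equation}
For $\Delta\le4$ this follows from the longer run alone. For $\Delta>4$ the event requires $|\yy|\ge\Delta-1$. It confines $\ee\cdot\ee'$ to an interval of length $2|\yy|/(\ell\ell')$, which has probability at most $C[|\yy|/(\ell\ell')]^{1/2}$. It also confines the direction of $\mathbf Z$, which is uniform and independent of $|\mathbf Z|$, to a set of measure at most $C/|\yy|$. The product of the two bounds proves the claim.

We apply it to the first runs of two independent displacements $\xx(a)$ and $\xx'(u)$, conditioning on everything except the directions of these runs. When $a$ is integrated over $[0,S]$, the duration of the first run has density at most $1+\alpha S$, and likewise for $u$. Since the singularities are integrable, for $S=v^{o(1)}$ we obtain
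\begin{equation}
\int_0^S\!\!\int_0^S\!\sup_\yy\PP[\xx(a)+\xx'(u)\in B(\yy)]\,da\,du\le v^{-3/2+o(1)}.
\label{two}
\end{equation}
Equations (\ref{mix}) and (\ref{two}) also hold for a walker with a larger, bounded tumbling rate that makes independent jumps at some of its tumbles, as one sees by conditioning on the jumps.

\subsection{The contact time}

Let $g(u)$ be the probability that a typical pair in contact at time $0$ is also in contact at time $u$ (or $-u$). Clearly $g\le q$. Without tumbles it would equal $g_0(u)=\EE\,\phi(vu|\ee-\ee'|)$, where $\phi(r)$ is the overlap fraction of two unit balls at distance $r$. For $u\le1$ a tumble has probability $O(u)$, and the longest-run bound gives
\begin{equation}
|g(u)-g_0(u)|\le Cu\min\{1,(vu)^{1-d}\}.
\end{equation}
The integral of this error over $[0,h]$ is $o(\tau)$.

With $\Phi(r)=\int_0^r\phi$ and $w=|\ee-\ee'|$, we have
\begin{equation}
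\int_0^hg_0\,du=\EE\,\frac{\Phi(vhw)}{vw}.
\end{equation}
Here $\Phi(r)\le r$. For $r\ge2$, $\Phi(r)$ is the mean distance from a point of the ball to its boundary along a fixed direction, namely $8/(3\pi)$ in $d=2$ and $3/4$ in $d=3$. In $d=3$ the density of $w$ on $[0,2]$ is $w/2$, so $\EE\,w^{-1}=1$. In $d=2$ it is $\pi^{-1}(1-w^2/4)^{-1/2}$, and nearly parallel pairs produce a factor $\pi^{-1}\ln(vh)+O(1)$. In both cases,
\begin{equation}
\int_0^hg(u)\,du=[1+o(1)]\,\tau .
\label{contact}
\end{equation}
The same calculation applies if one of the two particles is prescribed to move straight.

\section{The absorbing phase}
\label{sec:abs}

In this section $\beta$ and $\mu$ may vary in a compact subset of $(0,\infty)$, while $\tau$ and $\delta$ keep their values at $\mu=1$. We assume that
\begin{equation}
\mathcal R\equiv\frac\lambda\mu(1-\beta\tau)\le1-\eta\delta .
\label{sub}
\end{equation}
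We will show that $\mathcal R$ acts as a reproduction number. The difficulty is that the infection can return to particles it has already visited, and can linger in rare dense regions.

\subsection{Outbreaks at short times}

For every $A>0$ there are a constant $K$ and a number $N=v^{o(1)}$ with the following property. Keep a tagged particle infected throughout $[0,W']$, where $W'=KW$. Then, with probability at least $1-v^{-A}$:
\begin{itemize}
\item[(a)] the outbreak reaches at most $N$ particles, and stays within a distance $vW'+N$ of its origin;
\item[(b)] every infection path that starts on the tagged particle during $[0,1]$ is absent from it throughout a later subinterval of $[0,W']$ of length $2W$.
\end{itemize}

To prove this, we discover particles chronologically. A particle is discovered at its first mark with an \emph{active} particle, and is then active until its next recovery event. The tagged particle is always active. On discovering a particle, we reveal its future trajectory and its future marks with the particles discovered before it, up to time $W'$. If there is such a mark we call it \emph{linked}, and we make all particles discovered so far active until $W'$. By induction over the marks, every infected particle is active.

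The undiscovered particles form a thinned Poisson process. Discoveries are therefore a subset of \emph{candidates}, produced at rate $\lambda$ by each active particle, with a uniform position in its ball, a uniform direction and a free future trajectory.

Between two linked discoveries, the process is dominated by a birth-death process with rates $\lambda$ and $\mu$, fed by the permanently active particles. Since $(\lambda-\mu)W'\le o(1)$, one family produces more than $W'^2\ln^2v$ candidates with probability at most $Ce^{-c\ln^2v}$. With overwhelming probability, the count is thus multiplied by at most a power of $\ln v$ from one linked discovery to the next. It remains below some $N=v^{o(1)}$ until the $K_1$th linked discovery, where $K_1=\lceil A\rceil+2$.

By Eq.~(\ref{qa}), each of these candidates is linked with conditional probability at most $CN\tau$. The probability that $K_1$ of them are linked is at most $(CN^2\tau)^{K_1}\ll v^{-A}$. This proves (a), because each particle is discovered within unit distance of an earlier one.

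For (b), we divide $[0,W']$ into $K$ slabs of length $W$. Given its state at the end of one slab, a candidate has a mark with the tagged particle in a given later, non-adjacent slab with probability at most $C/v^2$, by Eq.~(\ref{mix}). Except with probability $N2^K(C/v^2)^{K_1}$, no candidate has such marks in more than $2K_1$ slabs. The marks through which a path can enter the tagged particle then occupy at most $2K_1^2$ slabs.

Choosing $K=4(2K_1^2+1)$, we find four consecutive slabs free of them. Except with probability $Ke^{-\mu W}$, the tagged particle has a recovery event in every slab. No path is then on it during the last two of the four slabs, which proves (b).

Let $\mathcal G$ be the event that, at every integer time $|t|\le v^6$, every particle within a distance $v^6$ of the origin satisfies (a) and (b) from that time on, and that each interval $[i,i+1]W/4$ contained in its next $W'$ time units is mixing. By the Mecke formula and a union bound, $\PP(\mathcal G^c)$ can be made smaller than any prescribed power of $v$. The same holds in the presence of a tagged particle, by the Cauchy-Schwarz inequality applied to the number of particles in a unit cube. On $\mathcal G$, infection paths in this region advance at most $v^2$ per unit time.

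\subsection{Chains of infections}

We now start the outbreak from the tagged particle. Tracing back who infected whom associates with each infected particle an infection path, its \emph{chain}. Every step of a chain enters a particle that is susceptible at that moment.

We call a step an \emph{entry} if the chain has not been on that particle during the previous $W$ time units, and a \emph{return} otherwise. Let the entries occur at times $s_0=0<s_1<\dots$, on particles $w_0,w_1,\dots$. Each return is attributed to the latest entry on the same particle. The interval $(s_i,s_{i+1}]$ is the $i$th \emph{segment}. It is \emph{regular} if it contains no return, and \emph{irregular} otherwise. The first segment is always regular.

On $\mathcal G$, property (b) shows that an entry is not used later than $W'$ after its time, so segments last at most $W'$. By (a), after enlarging $N$ by a constant factor, segment $i$ runs only on the entries $i-N,\dots,i$.

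We consider chains with at most $j_*=\lceil W/\delta\rceil$ segments. For each segment we will record a few events that it implies. The \emph{weight} of a class of records is their expected number.

\emph{Repeated particles.} Given the trajectories, different segments involve marks and recovery events in disjoint time intervals, so their probabilities factorize. The records will use the trajectory of entry $i$ only from time $s_i-h$ until the chain last leaves that entry. If two entries lie on the same particle, these pieces of trajectory are separated by at least $W-h$. On $\mathcal G$, the gap contains a mixing interval of length $W/4$.

By Eq.~(\ref{mix}), the conditional law of the later piece is then at most $\kappa(W/4)$ times the stationary measure of unit density. An entry on a new particle carries $n$ times that measure, and there are at most $j_*$ earlier entries to choose from. We therefore obtain an upper bound by treating all entries as independent particles of density
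\begin{equation}
n+j_*\kappa(W/4)=n\,[1+o(\delta)].
\end{equation}
This changes $\lambda$ by $o(\delta)$, which is absorbed in the error terms below.

\emph{Regular segments.} We record that $w_i$ does not recover during the segment and that it has a mark with $w_{i+1}$ at its end. Since $w_{i+1}$ is then susceptible, we may also record the following \emph{exclusion}: during the last $\min(h,s_{i+1}-s_i)$ time units, either the pair has no other mark or $w_{i+1}$ has a recovery event.

Let $U_a\le h$ be the contact time of the pair in that period, for a segment of duration $a$. By Eq.~(\ref{contact}), the weight is at most
\begin{align}
\lambda\int_0^\infty\! e^{-\mu a}\,\EE\big[1-e^{-\mu h}(1-e^{-\beta U_a})\big]da
=\mathcal R+o(\delta).
\label{reg}
\end{align}
By isotropy this holds for \emph{every} direction of $w_i$ at time $s_i$. If the exclusion is omitted, the weight is $\lambda/\mu\le2\mathcal R$, and the direction of $w_{i+1}$ is exactly uniform.

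\emph{Irregular segments.} We record the first return, which is a mark between $w_i$ and one of $N$ older entries. We also record the final mark, between one of $N+1$ entries and $w_{i+1}$. If the direction of $w_i$ is uniform, Eq.~(\ref{qa}) bounds the weight, for arbitrary trajectories of the older entries, by
\begin{equation}
b=CN\tau\times(N+1)\lambda W'=v^{-1+o(1)}.
\label{irr}
\end{equation}

We join each maximal sequence of $r\ge1$ irregular segments to the regular segment before it, and call the result a \emph{group}. The exclusion is omitted within a group and in the segment preceding it. Integrating over the entries from last to first, we bound the weight of a group by $Cb^r$.

For $r=1$ we need a better bound. Let $i$ be the irregular segment, so that $w_i$ was infected by $w_{i-1}$. There are three cases, and we choose the record accordingly.
\begin{itemize}
\item All returns occur between $w_i$ and $w_{i-1}$. We record the last one, at time $s_i+u$. We also record that $w_{i-1}$ has recovered in $(s_i,s_i+u)$, as the first return requires, and that the target of the last return does not recover until it infects $w_{i+1}$. The weight is at most $C\int_0^{W'}\min(1,u)q(u)\,du=o(\delta)$, by Eq.~(\ref{qb}).
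\item Some return leads from $w_i$ to an entry older than $w_{i-1}$. We record it and the final mark. The position of this return involves independent displacements of $w_{i-1}$ and of $w_i$, whose durations are both integrated over. By Eq.~(\ref{two}), the weight is at most $v^{-3/2+o(1)}$.
\item Otherwise, there is a return from $w_i$ to $w_{i-1}$ and another from $w_{i-1}$ to an older entry. We record both and the final mark. Applying Eq.~(\ref{qa}) first to $w_i$ and then to $w_{i-1}$ gives $v^{-2+o(1)}$.
\end{itemize}
A group with $r=1$ thus has weight $o(\delta)$.

Every chain is a succession of groups and of single regular segments. All the bounds above are uniform in the older trajectories, so they multiply when we integrate backwards along the chain. Omitting the exclusion before a group costs at most a factor $2$, which we charge to the group. The total weight $G_j$ of the records with $j$ segments therefore satisfies
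\begin{equation}
\sum_{j\le j_*}z^jG_j\le\frac1{1-z\mathcal R-o(\delta)},\qquad1\le z\le1+\frac{\eta\delta}2 .
\label{gen}
\end{equation}
The largest value of $z$ gives $G_{j_*}\le e^{-c\ln^2v}$. Let $\mathcal E$ be the event that $\mathcal G$ holds and no chain has $j_*$ segments. For any prescribed $A$ we can thus ensure
\begin{equation}
\PP(\mathcal E)\ge1-v^{-A}.
\label{die}
\end{equation}
On $\mathcal E$ the outbreak ends before time $j_*W'<v^2$.

We can also bound the number $\mathcal N$ of recoveries in the outbreak. Each one ends a chain whose last segment is incomplete. If that segment has no return, its weight is $\int_0^\infty\mu e^{-\mu a}da=1$. Otherwise we record its first return and the recovery, and the weight is $v^{-1+o(1)}$ as in Eq.~(\ref{irr}). Equation (\ref{gen}) with $z=1$ gives
\begin{equation}
\EE[\mathcal N;\mathcal E]\le\frac{1+o(1)}{1-\mathcal R}.
\label{chi}
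\end{equation}

\subsection{From finite to infinite times}

Equation (\ref{die}) does not yet exclude survival in rare regions. To do so we use a renormalization scheme in which correlations are removed by slightly increasing the density, in the spirit of Refs.~\cite{KS,Sznitman,PSSS}.

Let $Q(L)$ be a space-time cube of half-side $L$. We say that it is \emph{crossed} if an infection path starts in it and leaves the concentric cube $Q(2L)$. We denote the probability of this event by $p(L,n)$.

The event is increasing in the set of particles. It depends only on those lying in the concentric spatial cube of volume $V=(8vL)^d$ at the initial time of $Q(L)$, and only on their next $3L$ time units. We call these particles \emph{attached} to the cube.

Take $L_0=v^5$. On $\mathcal G$, a crossing of $Q(L_0)$ lasts at least $v^3/2$. It therefore contains a path of duration $v^2$ starting at an integer time. Equation (\ref{die}), with $A$ large, and a union bound over particles and integer times give $p(L_0,n)\le L_0^{-50}$.

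Now let $L\ge L_0$. A crossing of $Q(L^6)$ crosses $13$ cubes of half-side $L$, with integer centers at mutual distance at least $L^6/14$. There are at most $L^{325}$ choices for these cubes. Since the speed is finite, a particle can be attached to two of them only if their time intervals are at least $L^5$ apart. Except with probability $Ce^{-cL}$, all such gaps are mixing.

The particles attached to exactly one cube form independent Poisson processes. Consider those attached to a given set of $j\ge2$ cubes. By Eq.~(\ref{mix}), their pieces of trajectory have intensity at most $n\kappa(L^5)^{j-1}$ times the product of the stationary measures. The shared particles are thus dominated by a Poisson number, of mean at most $CnVL^{-3}$, of tuples with \emph{independent} components.

Adding a density $n/L$ independently in each cube supplies a Poisson number of such components with mean $nV/L$. This is enough, except with probability $Ce^{-cL}$. Different cubes use independent marks and recovery events, so
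\begin{equation}
p(L^6,n)\le L^{325}\left[p\big(L,n+n/L\big)^{13}+Ce^{-cL}\right].
\end{equation}

This recursion propagates the bound $p\le L^{-50}$ along $L_{j+1}=L_j^6$. The total relative change of density is $O(v^{-5})$, so Eq.~(\ref{sub}) holds, with a smaller $\eta$, at the density needed to start it. Hence $p(L_j,n)\to0$.

If $\rho$ were positive, an infinite path would start in a unit cube with positive probability, and it would cross every $Q(L_j)$. We conclude that $\rho=0$ under Eq.~(\ref{sub}). For $\mu=1$ and $\theta=-\eta\delta$ we have $\mathcal R=1-\eta\delta+O(\delta^2)$, which proves the lower bound in Eq.~(\ref{main1}).

\section{The endemic phase}
\label{sec:end}

We return to $\mu=1$, with $\theta\ge\eta\delta$ bounded.

\subsection{The upper bound on the prevalence}

We compare the outbreak with a subcritical one through their relative entropy, a method developed for percolation in Refs.~\cite{DM,Hutchcroft}. Changing both rates at once makes the comparison sharp. The reference process $\PP_0$ has the same motion and
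\begin{equation}
\beta_0\kk=1+\delta,\qquad\mu_0=1+\theta .
\end{equation}
It satisfies Eq.~(\ref{sub}), with a smaller $\eta$, because $1-\mathcal R=[1+o(1)]\theta/(1+\theta)$.

We stop both processes at time $v^2$ or after $v^5$ transitions, whichever comes first. Let $\mathcal N_I$ and $\mathcal N_R$ count the infections and the recoveries until then. Given the trajectories, both are Markov jump processes, so their relative entropy is
\begin{equation}
\mathcal S=f(\beta/\beta_0)\,\EE_0\mathcal N_I+f(1/\mu_0)\,\EE_0\mathcal N_R ,
\end{equation}
with $f(r)=r-1-\ln r$. A finished outbreak has one more recovery than infections. Equations (\ref{die}) and (\ref{chi}) therefore give
\begin{align}
\mathcal S&\le[1+o(1)]\left[\frac{f(1+\theta)}\theta+\frac{1+\theta}\theta f\Big(\frac1{1+\theta}\Big)\right]\nonumber\\
&=[1+o(1)]\ln(1+\theta).
\end{align}

By the same equations and Markov's inequality, the stopped reference process is extinct with probability $1-O(v^{-4})$. The actual one is extinct with probability at most $1-\rho$. Relative entropy cannot increase when we observe only this event, so $-\ln(1-\rho)\le[1+o(1)]\mathcal S+O(v^{-3})$. It follows that
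\begin{equation}
\rho\le[1+o(1)]\frac\theta{1+\theta}=[1+o(1)]\frac\theta\lambda .
\label{upper}
\end{equation}

\subsection{Outbreaks without reinfections}

For the lower bound we follow a part of the outbreak in which each particle is used only once. We compare it with a pruned branching process and then with oriented percolation, as was done for long-range contact processes \cite{BDS,DP}.

Again, particles are discovered through their marks with active ones. A particle is now active at most until its first recovery, so every active particle is infected. At any step of the exploration, the undiscovered trajectories form a Poisson process whose intensity is reduced by the factor $e^{-H}$. Here $H$ is the mean number of marks of a trajectory with the active periods explored so far.

Each active particle therefore produces candidates at rate $\lambda$, with free past and future trajectories, and a candidate is accepted with probability $e^{-H}$. We write $H=H^{\rm p}+H^{\rm o}$, where $H^{\rm p}$ is due to the current active period of the parent and $H^{\rm o}$ to everything else. We perform the two acceptance tests independently. If rejected candidates are also allowed to reproduce, we obtain a branching process $\mathcal B$ with birth rate $\lambda$ and death rate $1$, which contains the accepted particles.

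The exploration is divided into \emph{stages}, treated one after another. A stage starts from $m$ infected seeds and lasts a time $T$, and trajectories are revealed only up to its end. Particles that leave the region assigned to the stage are deactivated. The stage is abandoned if the size of $\mathcal B$ exceeds a cap.

An initial stage starts from the tagged particle. The later ones are labeled by $(i,j)\in\mathbb N^2$ and use a thinned set of marks, with
\begin{equation}
\lambda=1+(1+\eta)\delta,\quad T=\frac{A_1}\delta,\quad m=\Big\lceil\frac{A_2}\delta\Big\rceil ,
\label{stage}
\end{equation}
and cap $A_3m$. The constants will be chosen below. With $T$ as in Eq.~(\ref{stage}), let $L=v\sqrt T$.

Stage $(i,j)$ begins a time $(i+j)T$ after the end of the initial one. Its seeds lie in a cube of side $L$, displaced from that of stage $(0,0)$ by $iL$ and $jL$ along two axes. Its region is the concentric cube of side $6L$. Its seeds become active only at their first tumble, if they have not recovered by then, so that their directions are uniform.

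All stages, including the initial one, will have duration and cap $O(1/\delta)$ and a region of diameter $O(L)$. Their parameters will also satisfy
\begin{subequations}\label{size}
\begin{align}
me^{(\lambda-1)T}+\int_0^Te^{(\lambda-1)t}dt&=O(1/\delta),\\
Te^{(\lambda-1)T}&\le v^{1+o(1)}.
\end{align}
\end{subequations}

We compute means in $\mathcal B$ with the many-to-one formula \cite{HR}. The mean number of descendants of one individual that are alive after a time $t$ and have a given property is $e^{(\lambda-1)t}$ times the probability of that property for a distinguished line, the \emph{spine}. The spine passes to a new candidate at rate $\lambda$, so it is an RnT walker with tumbling rate $\alpha+\lambda$ and small jumps. It sheds independent copies of $\mathcal B$ at rate $2\lambda$, half of them started by the parent it has just left. By Eq.~(\ref{size}), the mean population accompanying the spine is $O(1/\delta)$.

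Only the parent matters in the acceptance tests. More precisely, summing over the births along the spine that occur inside the region,
\begin{equation}
\EE\sum H^{\rm o}\to0,
\label{other}
\end{equation}
uniformly in the outcome of the stages already explored.

To see this, write the mean as $C\iint dt\,ds$ of the mean number of particles $y$, other than the parent, that are active at time $t-s$ and in contact with the trajectory of a candidate born on the spine at time $t$. Within the current stage we count all of $\mathcal B$ as active. Negative values of $s$ arise from simultaneous stages explored earlier. There are three contributions.
\begin{itemize}
\item For $|s|\ge W$ we apply Eq.~(\ref{tail}) to the candidate. A stage at a large lattice distance $r$ is active at spatial distance at least $crL$ and at lags $|s|\le Cr/\delta$, which gives a factor $Cr^{-3}$. There are $O(r)$ such stages, so the sum over stages converges. Each has $O(1/\delta)$ active particles, and $\int\kappa(s)\,ds\le Cv^{-d}\ln v$ over its duration. The total is $O(\delta^{-2}v^{-d}\ln v)$.
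\item For $|s|<W$ only a bounded number of stages is within reach, since $vW\ll L$. Suppose that the spine has moved independently of $y$ during the $W$ time units before $t$. Equation (\ref{mix}) for the spine bounds the contact probability by $C\kappa(W)$. The total is $O(\delta^{-2}W\kappa(W))=O(\delta^{-2}v^{-d})$.
\item In the remaining cases we use Eq.~(\ref{two}), with $\xx'(|s|)$ the displacement of the candidate. If the spine started less than $W$ ago and $y$ is outside its family, $a$ is the age of the spine, and the total is $\delta^{-1}v^{-3/2+o(1)}$. If $y$ is in a branch shed less than $W$ ago, $a$ is the time since the shedding. If $y$ is the spine itself before the birth of the parent, $a$ is the age of the parent. In each case the first direction of $\xx(a)$ is uniform and independent of the other displacements involved. The last two cases give $Te^{(\lambda-1)T}v^{-3/2+o(1)}$.
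\end{itemize}
All three contributions vanish as $v\to\infty$, which proves Eq.~(\ref{other}).

\subsection{Propagation of a large outbreak}

Stage $(i,j)$ \emph{succeeds} if it is not abandoned and ends with at least $m$ accepted infected particles in each of the cubes $(i+1,j)$ and $(i,j+1)$. Fix one of these cubes. Let $Z$ count the individuals of $\mathcal B$ that are in it at the end, and whose ancestral lines stayed in the region and passed all the parent tests.

Along the spine, the age of a parent is exponential with rate $\lambda$. Equations (\ref{q}) and (\ref{contact}) then give
\begin{align}
\EE H^{\rm p}&=\beta\int_0^\infty e^{-\lambda u}g(u)\,du=\delta+o(\delta),\\
\EE(H^{\rm p})^2&\le2\beta^2\int_0^\infty ue^{-\lambda u}g(u)\,du=o(\delta).
\end{align}
There are $[1+o(1)]T$ births along the spine, and non-consecutive terms are independent. By Chebyshev's inequality, $\sum H^{\rm p}\to A_1$ in probability.

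By the invariance principle, the spine stays in the region and ends in the target cube with a probability bounded below independently of $A_1$. A seed tumbles before time $1$ and before recovering with a fixed positive probability. Therefore $\EE Z\ge cme^{\eta A_1}$, and we fix $A_1$ so that $\EE Z\ge4m$.

Different seeds contribute independently to $Z$. The second moment of a birth-death process then gives
\begin{equation}
{\rm Var}\,Z\le CmTe^{2(\lambda-1)T}\le C(A_1)\,m^2/A_2 .
\end{equation}
By Eq.~(\ref{other}), the remaining tests remove on average $o(m)$ of these individuals. By the maximal inequality, the cap is exceeded with probability at most $e^{(1+\eta)A_1}/A_3$.

Taking $A_2$ and $A_3$ large, and then $v$ large, we make the probability of success as close to one as we wish, conditionally on all the stages already explored. We explore the stages that have received seeds in order of increasing $i+j$. The successful ones dominate an independent oriented site percolation, whose probability of percolating tends to one with its density \cite{Durrett}. Thus, for any $\epsilon>0$, the constants can be chosen so that $m$ seeds in the first cube produce an endless outbreak with probability at least $1-\epsilon$.

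\subsection{From a single particle to a large outbreak}

It remains to construct the initial stage, which uses the actual value of $\lambda$.

Given its trajectory, an individual produces candidates that pass the parent test at rate $\lambda\EE e^{-H^{\rm p}}\ge\lambda(1-\EE H^{\rm p})$. If it has not tumbled in the last $h$ time units, Eqs.~(\ref{qa}) and (\ref{contact}) bound this rate below by a deterministic number
\begin{equation}
\tilde\lambda=\lambda[1-\beta\tau-o(\delta)]=1+[1+o(1)]\theta .
\end{equation}
During the remaining fraction $O(h)$ of the time, the rate is at least $\tilde\lambda-C\delta$. We can thus couple the lines that pass the parent tests to a birth-death process with rates $\tilde\lambda$ and $1$. The coupling fails along a line at mean rate $O(h\delta)$.

Given a large constant $A_0$, we choose the duration $T_0$ of the stage by
\begin{equation}
e^{(\tilde\lambda-1)T_0}=e^{A_0}\,\theta/\delta .
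\end{equation}
Then $T_0\le CA_0/\delta$ and $e^{(\lambda-1)T_0}\le e^{CA_0}\theta/\delta$, and Eq.~(\ref{size}) holds for a single seed. At time $T_0$, the birth-death process is alive with a probability between $1-1/\tilde\lambda$ and $C\theta$. If it is alive, its size is geometric with mean at least $ce^{A_0}/\delta$.

As the region we take a ball of radius $C_1A_0L$, and we estimate the mean number of individuals lost at time $T_0$. Failures of the coupling remove $o(\theta/\delta)$, and by Eq.~(\ref{other}) so do the tests involving $H^{\rm o}$. The spine leaves the ball with probability at most $Ce^{-cC_1^2A_0}+o(1)$. For a large $C_1$, independent of $A_0$, exits therefore remove at most $\theta/\delta$. We take $C_2/\delta$ as the cap, which is exceeded with probability at most $e^{CA_0}\theta/C_2$.

The ball is covered by $(3C_1A_0)^d$ cubes of side $L$. Set $M=2(3C_1A_0)^dm$, with $m$ as in Eq.~(\ref{stage}). If the birth-death process has at least $M$ individuals and at most $M/2$ are lost, one of the cubes contains $m$ seeds. This happens, without exceeding the cap, with probability at least
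\begin{equation}
\Big(1-\frac1{\tilde\lambda}\Big)\big(1-CM\delta e^{-A_0}\big)-\frac{3\theta}{M\delta}-\frac{e^{CA_0}\theta}{C_2}.
\end{equation}
The product $M\delta$ grows as $A_0^d$. Choosing $A_0$, then $C_2$, and finally $v$ large, we make this probability at least $(1-\epsilon)\theta/\lambda$.

Starting stage $(0,0)$ from that cube gives $\rho\ge(1-\epsilon)^2\theta/\lambda$. Together with Eq.~(\ref{upper}) and Sec.~\ref{sec:abs}, this completes the proof of Eqs.~(\ref{main1}) and (\ref{main2}).

\section{The one-dimensional case}

For $d=1$ the directions are $\ee=\pm1$. Half of the neighbors of a particle travel with it until a tumble occurs, however large $v$ is. This suffices to prevent homogeneous mixing.

A particle is susceptible if it has had no mark since its last recovery event. Let $U_t(\omega)$ be its contact time with a trajectory $\omega$ during the last $t$ time units, and let $\nu$ be the intensity measure of the trajectories. Then
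\begin{equation}
1-\rho\ge\int_0^\infty\! e^{-t}\,\EE\exp\Big[-\!\int(1-e^{-\beta U_t})\,d\nu\Big]dt ,
\end{equation}
where $\int U_t\,d\nu=\kk t$.

With probability $e^{-\alpha t}$ the tagged particle has not tumbled. In that case the trajectories with $U_t=t$ have mass at least $\kk e^{-\alpha t}/2$. For the others we use $1-e^{-x}\le x$. Substituting $u=\beta t$ and applying Fatou's lemma, we obtain
\begin{align}
\liminf_{\beta\to\infty}\,\inf_v\,\beta(1-\rho)&\ge\int_0^\infty e^{-\kk u+\frac{\kk}2(u-1+e^{-u})}du\nonumber\\
&>1/\kk .
\end{align}
Homogeneous mixing would give $\beta(1-\rho)=1/\kk$. Hence, for every sufficiently large $\beta$, the prevalence stays below its mean-field value by an amount that does not vanish as $v\to\infty$.

\section{Discussion and Conclusions}

We have determined how SIS spreading on RnT particles approaches homogeneous mixing. In two and three dimensions the leading correction has a single origin: transmissions are wasted on pairs that have just exchanged the infection and have not yet separated. Reinfections and density fluctuations contribute only at higher order. In terms of the diffusion constant, Eq.~(\ref{main1}) reads
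\begin{equation}
\frac{\beta_c\kk}\mu-1\simeq\frac{\mu R}{\kk}\times
\begin{cases}\dfrac{4\ln[D/(\mu R^2)]}{3\pi^2\sqrt{2\alpha D}},&d=2,\\[3mm]\dfrac{3}{4\sqrt{3\alpha D}},&d=3.\end{cases}
\end{equation}

These results prove, and make quantitative, the convergence of the threshold and the collapse of the prevalence observed in Ref.~\cite{RPLS}. They also qualify that picture in two ways. First, the approach to mean-field behavior is ultimately not a function of $D$ alone: at equal and large $D$, the shift is proportional to $\alpha^{-1/2}$. Second, the one-dimensional agent-based model at fixed $\alpha$ does not become well mixed, although its reaction-diffusion approximation does.

Our results are asymptotic and concern the infinite system. They require a persistence length $v/\alpha\gg R$, and in $d=2$ our bounds on the relative error decay only logarithmically. They do not cover the Brownian limit $\alpha\to\infty$ at fixed $D$. Nor does Eq.~(\ref{main2}) determine the critical exponents at fixed $v$, for which field theory predicts deviations from mean-field values below four dimensions \cite{KSS,WOH}. It does show that any appreciable deviation of the prevalence from the shifted mean-field curve is confined to a window much narrower than the threshold shift, which would make it hard to see in simulations of fast agents. Finding the width of that window, and treating the Brownian limit, are natural next steps.

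\end{document}
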